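\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introques}{Question}
\renewcommand{\theintroques}{\Alph{introques}}
\newtheorem{introdefn}[introques]{Definition}
\newtheorem{introthm}[introques]{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\comod}{comod}
\DeclareMathOperator{\tr}{tr}
\newcommand{\uaut}{\underline{\rm aut}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\ev}{{\rm ev}}
\newcommand{\coev}{{\rm coev}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\sK}{\mathsf K}
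\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\title{Quantum-symmetric equivalence classes of cubic Artin--Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16T05, 16S38, 16T25, 17B37}
\keywords{universal quantum group, Morita--Takeuchi equivalence, 2-cocycle twist, Artin--Schelter regular algebra, eight-vertex model}

\begin{document}

\begin{abstract}
The Koszul Artin--Schelter regular algebras of a given global dimension are known to form one quantum-symmetric equivalence class. We show that the analogous statement fails for non-Koszul algebras, and we find what replaces it in dimension three. In characteristic zero, two cubic Artin--Schelter regular algebras of dimension three and polynomial growth are quantum-symmetrically equivalent if and only if they are 2-cocycle twists of each other, if and only if they have the same \emph{period}. The period is an odd integer or $\infty$, and it can be read off from the point scheme. We describe the class of infinite period over any field and without a growth hypothesis. In dimension four, and for exponential growth in dimension three, we exhibit continuous families of classes. We also remove the noetherian and bijective antipode hypotheses from the Morita--Takeuchi invariance of Artin--Schelter regularity and of the numerical regularities.
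\end{abstract}

\maketitle

\section{Introduction}

Manin \cite{Manin} attached to a graded algebra $A$ a universal coacting Hopf algebra $\uaut(A)$, which serves as the symmetry group of the noncommutative space defined by $A$. Huang, Nguyen, Ure, Vashaw, Veerapen and Wang proposed to compare algebras through the comodules over these Hopf algebras.

\begin{introdefn}[\cite{HNUVVW}]
Two connected graded algebras $A$ and $B$, finitely generated in degree one, are \emph{quantum-symmetrically equivalent} if some monoidal equivalence $\comod(\uaut(A))\to\comod(\uaut(B))$ carries the graded comodule algebra $A$ to $B$.
\end{introdefn}

Building on Raedschelders and Van den Bergh \cite{RV}, they proved that the Koszul Artin--Schelter (AS) regular algebras of dimension $d$ form a single class, and that two of them are 2-cocycle twists of each other exactly when their Hilbert series agree \cite[Theorem 5.1.1]{HNUVVW}. It was later shown that graded Morita equivalent $N$-homogeneous algebras are quantum-symmetrically equivalent \cite{HNVVW1}, and that for superpotential algebras an equivalence follows from the non-vanishing of a certain bi-Galois object \cite{HNVVW2}. To our knowledge, the class of no non-Koszul AS-regular algebra has been determined. The first such algebras occur in dimension three, where an AS-regular algebra generated in degree one and of polynomial growth is either quadratic and Koszul, or has two generators and two cubic relations \cite{AS}.

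\begin{introques}
Do the cubic algebras form a single class? If not, what are their classes?
\end{introques}

By a \emph{cubic regular algebra} we mean an AS-regular algebra of dimension three that is generated in degree one and has cubic relations. We attach to it an invariant $n(A)\in\{3,5,7,\dots\}\cup\{\infty\}$, its \emph{period}, which is computed by inverting and rotating its superpotential (Definition \ref{def:period}). If $A$ has polynomial growth and $(E,\alpha,\cL)$ is its triple in the sense of Artin, Tate and Van den Bergh \cite{ATV}, then by Proposition \ref{prop:points}
\[
n(A)=\inf\{\,n\geq 1 \text{ odd} \mid (\alpha^n)^*\cL\cong\cL\,\}.
\]
For example, if $\alpha$ is translation by a point $t$ of an elliptic curve, then $n(A)$ is the order of $2t$ when that order is finite and odd, and is $\infty$ otherwise. Put
\begin{align*}
Q&=\kk\langle x,y\rangle/(x^2y-yx^2,\ xy^2-y^2x),\\
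U(\epsilon)&=\kk\langle x,y\rangle/\big(x^2y-(\epsilon+\epsilon^{-1})xyx+yx^2,\ xy^2-(\epsilon+\epsilon^{-1})yxy+y^2x\big).
\end{align*}
These are down-up algebras, and they are cubic regular \cite{KMP}. The second is $U^+_\epsilon(\mathfrak{sl}_3)$. Our main result is the following.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
Let $\kk$ have characteristic zero. Let $A$ and $B$ be connected graded algebras of polynomial growth, generated in degree one, with $A$ cubic regular. The following are equivalent.
\begin{enumerate}
\item $A$ and $B$ are quantum-symmetrically equivalent.
\item $B$ is a 2-cocycle twist of $A$.
\item $B$ is cubic regular and $n(B)=n(A)$.
\end{enumerate}
Moreover, $n(Q)=\infty$, and $n(U(\epsilon))=n$ if $\epsilon$ is a root of unity of odd order $n\ge 3$.
\end{introthm}

Thus there are infinitely many classes with the same Hilbert series and the same Betti numbers, but neither the $j$-invariant of $E$ nor the choice of a primitive root of unity is an invariant. Combined with the Koszul case, this completes the classification for the three-dimensional algebras of \cite{AS,ATV} in characteristic zero (Corollary \ref{cor:list}). For infinite period we need no hypothesis on the field or on growth.

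\begin{introthm}[Theorem \ref{thm:infinite}]
Over any field, the class of $Q$ consists of the algebras $A(w)$, where $w\in V^{\ot4}$ is a nondegenerate twisted superpotential of infinite period and $\dim V\geq2$. All of these are AS-regular, and two of them are 2-cocycle twists of each other if and only if they have equally many generators.
\end{introthm}

These theorems use the invariance of AS-regularity. In \cite[Theorem 3.2.10]{HNUVVW} it is proved for noetherian algebras and Hopf algebras with bijective antipode. Both hypotheses can be dropped.

\begin{introthm}[Theorem \ref{thm:invariance}]
Let $A$ be a locally finite connected graded comodule algebra over an arbitrary Hopf algebra. Then ${\rm Torreg}(\kk)$, ${\rm CMreg}(A)$, ${\rm ASreg}(A)$, the $s$-Cohen--Macaulay property, and AS-regularity of dimension $d$ are preserved by every Morita--Takeuchi equivalence.
\end{introthm}

Finally, the discreteness in Theorem \ref{intro:main} is special to dimension three and polynomial growth.

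\begin{introthm}[Theorem \ref{thm:moduli}]
In characteristic zero there is a family of noetherian AS-regular algebras of dimension four, and a family of $5$-Koszul AS-regular algebras of dimension three, each depending on a parameter $v\in\kk\setminus\{0,\pm1\}$, for which $v^2$ is a quantum-symmetric invariant.
\end{introthm}

Several ingredients come from earlier work. We compare algebras by means of Bichon's cogroupoids \cite{Bi14}, as is done in \cite{HNVVW2}. Inversion and partial transposition of $4\times4$ matrices were studied as a dynamical system by Bellon, Maillard and Viallet \cite{BMV}. The coincidences of line bundles that define the period are among those which appear in Van den Bergh's translation principle for noncommutative quadrics \cite{VdB}. The cocycle used for infinite period is the skew pairing cocycle of Doi and Takeuchi \cite{DT}. The cocycle used for finite period is the infinite product by which Fr\o nsdal \cite{Fr} and Jimbo, Konno, Odake and Shiraishi \cite{JKOS} twist the six-vertex model into the eight-vertex model. We need it at a root of unity, for a numerical value of the nome, and on a universal Hopf algebra, so we construct it from scratch.

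\subsection*{Conventions}
The base field $\kk$ is arbitrary unless specified. As in \cite{HNUVVW}, AS-regularity does not include a growth condition, comodules and 2-cocycles are right-handed, and $\uaut(A)=\uaut^r(A)$. Equivalences are $\kk$-linear. We use left duals, with $\ev:X^*\ot X\to\kk$ and $\coev:\kk\to X\ot X^*$. For matrices $a,b$ over a ring, $a\ot b$ has entries $a_{ij}b_{kl}$, in this order. The flip of two vector spaces is $P$.

\section{Comparing Manin's universal quantum groups}

In this section we prove the invariance theorem and give a criterion for quantum-symmetric equivalence.

\subsection{Homological regularities under Morita--Takeuchi equivalence}

Write $\mathfrak m=A_{\geq1}$ and $H^i_{\mathfrak m}(A)=\varinjlim_l\underline{\Ext}^i_A(A/\mathfrak m^l,A)$. The invariants ${\rm Torreg}(\kk)$, ${\rm CMreg}(A)$, ${\rm ASreg}(A)$ and the $s$-Cohen--Macaulay property \cite[Definition 3.2.3]{HNUVVW} depend only on which of the spaces $\Tor_i^A(\kk,\kk)_j$ and $H^i_{\mathfrak m}(A)_j$ vanish.

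\begin{thm}\label{thm:invariance}
Let $F:\comod(H)\to\comod(H')$ be a monoidal equivalence, $A$ a locally finite connected graded $H$-comodule algebra, and $B=F(A)$. Each of the spaces
\[
\Tor^A_i(\kk,\kk)_j,\qquad \underline{\Ext}^i_A(\kk,A)_j,\qquad H^i_{\mathfrak m}(A)_j
\]
vanishes if and only if the corresponding space for $B$ does. For the first two, the same holds for being one-dimensional. Hence $A$ and $B$ have the same numerical regularities, and one is $s$-Cohen--Macaulay, or AS-regular of dimension $d$, if and only if the other is.
\end{thm}

\begin{proof}
The functor $F$ is exact, commutes with direct sums, and preserves finite-dimensional and one-dimensional comodules \cite[Proposition 1.16]{Bi14}. Let $M'$ and $M$ be graded right and left $A$-modules in $\comod(H)$. Applying $F$ to the bar complex gives $F(\Tor_i^A(M',M))\cong\Tor_i^B(FM',FM)$, naturally in $M$, as in \cite[Lemma 3.2.6]{HNUVVW}. This settles the first space, and with it the global dimension.

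The graded dual $A^\vee=\bigoplus_i(A_i)^*$ is a right $A$-module. Its action is built from the multiplication and from $\ev$ and $\coev$ for left duals. It is therefore colinear, and $F(A^\vee)\cong B^\vee$. Since $A$ is locally finite, adjunction gives
\[
\underline{\Ext}^i_A(M,A)_j\cong\big(\Tor^A_i(A^\vee,M)_{-j}\big)^*.
\]
The case $M=\kk$ settles the second space.

For the third, $H^i_{\mathfrak m}(A)_j=\varinjlim T_l^*$, where $T_l=\Tor_i^A(A^\vee,A/\mathfrak m^l)_{-j}$. We claim that this limit vanishes if and only if for every $l$ some transition map $T_{l'}\to T_l$ is zero. Sufficiency is clear. Conversely, suppose the images in some $T_l$ are all nonzero. They form a descending chain. If it stabilizes, take a linear form that is nonzero on the stable term. If not, choose vectors in the successive differences. They are linearly independent, so some linear form is $1$ on all of them. In both cases the form survives in the limit, proving the claim. The condition in the claim is preserved by $F$.
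\end{proof}

\subsection{A criterion for quantum-symmetric equivalence}

For an invertible rectangular matrix $a$ over a ring, put $a^{[1]}=(a^{-1})^t$. Call $a$ \emph{totally invertible} if all the iterates $a^{[j]}$, $j\geq0$, exist. For an $N$-homogeneous algebra $A=TV_A/(R_A)$, fix bases of $V_A$ and $R_A$, and let $\iota_A$ be the matrix of the inclusion $R_A\subseteq V_A^{\ot N}$.

\begin{defn}
For $N$-homogeneous algebras $A$ and $B$, let $\cI(A,B)$ be the universal algebra with totally invertible matrices $a$ and $b$, of sizes $\dim V_A\times\dim V_B$ and $\dim R_A\times\dim R_B$, such that $a^{\ot N}\iota_B=\iota_Ab$.
\end{defn}

This algebra is generated by the entries of the matrices $c\in\{a^{[j]},b^{[j]}\}$. Define algebra maps $\Delta:\cI(A,B)\to\cI(A,C)\ot\cI(C,B)$ and $\varepsilon:\cI(A,A)\to\kk$, and an anti-algebra map $S:\cI(A,B)\to\cI(B,A)$, by
\[
\Delta(c_{ik})=\sum_j c_{ij}\ot c_{jk},\qquad \varepsilon(c_{ik})=\delta_{ik},\qquad S(c)=c^{-1}.
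\]
The map $\Delta$ respects the relations because $(xy)^{[1]}=x^{[1]}y^{[1]}$ and $(xy)^{\ot N}=x^{\ot N}y^{\ot N}$ when the entries of $x$ commute with those of $y$. The map $S$ respects them because it sends $a^{\ot N}$ to $(a^{\ot N})^{-1}$. So $\cI$ is a cogroupoid in the sense of \cite{Bi14}. The coefficient matrix of a finite-dimensional comodule over a Hopf algebra is totally invertible, and it follows that $\cI(A,A)=\uaut(A)$. The maps $S$ and $\Delta$ show that the condition $\cI(A,B)\neq0$ is symmetric and transitive. The construction commutes with extension of the base field.

Write $A\approx B$ if there are linear forms $\varphi$ on $\cI(A,B)$ and $\psi$ on $\cI(B,A)$ with $(\varphi\ot\psi)\Delta=\varepsilon$ and $(\psi\ot\varphi)\Delta=\varepsilon$. Convolution of such forms shows that $\approx$ is an equivalence relation.

\begin{proposition}\label{prop:criterion}
\begin{enumerate}
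\item If $\cI(A,B)\neq0$, then $A$ and $B$ are quantum-symmetrically equivalent.
\item If $A\ot\kk'\approx B\ot\kk'$ over some extension field $\kk'$, then $B$ is a 2-cocycle twist of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Put $T=\cI(A,B)$. By \cite[Proposition 2.8, Theorem 2.12]{Bi14}, $T$ is a bi-Galois object and $F=-\square_{\uaut(A)}T$ is a monoidal equivalence. For every comodule $X$, multiplication $F(X)\ot T\to X\ot T$ is bijective \cite[\S1.4]{Bi14}. As $a$ is invertible, the elements $\sum_iv_i\ot a_{ij}$ therefore form a basis of $F(V_A)$. This identifies $F(V_A)$ with the comodule $V_B$. Likewise $b$ identifies $F(R_A)$ with $R_B$, and the relation $a^{\ot N}\iota_B=\iota_Ab$ says that the two inclusions correspond. Hence $F(A)\cong B$.

(2): Over $\kk'$, the map $(1\ot\varphi)\Delta:T\to\uaut(A)$ is left colinear, with inverse $(1\ot\psi)\Delta$. So $T\neq0$, and $F$ preserves dimensions over $\kk'$, hence also over $\kk$. A Galois object whose fiber functor preserves dimensions is cleft \cite[Theorem 1.17]{Bi14}. Thus $F$ comes from a 2-cocycle $\sigma$, and $B\cong F(A)\cong A_\sigma$.
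\end{proof}

\section{The period of a cubic regular algebra}

In this section we define the period, compute it from the point scheme, and reduce the twisting of cubic algebras to the twisting of a single morphism.

\subsection{Crossings and superpotentials}

A \emph{crossing} in a monoidal category with left duals is a morphism $\phi:X_1\ot X_2\to Y_1\ot Y_2$, together with these four objects. An isomorphism of crossings consists of four isomorphisms of objects intertwining the morphisms. In particular, nonzero scalar multiples of $\phi$ are isomorphic to $\phi$. The \emph{rotation} of $\phi$ is
\[
\rho\phi=(\ev\ot1\ot1)(1\ot\phi\ot1)(1\ot1\ot\coev):\ Y_1^*\ot X_1\to Y_2\ot X_2^*.
\]
When the inverses exist, put
\[
\sK\phi=\rho(\phi^{-1}),\qquad \sL\phi=(\rho\phi)^{-1}.
\]
Monoidal functors commute with these operations up to isomorphism. A crossing of vector spaces is a tensor in $X_2^*\ot X_1^*\ot Y_1\ot Y_2$, and $\rho$ moves the first factor to the end. So $\rho^2\phi$ is the transpose $\phi^*$. Transposition commutes with $\rho$ and with inversion, and $\sK\sL\phi=\sL\sK\phi=\phi^*$.

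In Sections 3 and 4, a \emph{superpotential} means a nondegenerate twisted superpotential of degree four. This is a tensor $w=\sum_jv_j\ot r_j\in V^{\ot4}$, with $(v_j)$ a basis of $V$ and the $r_j$ linearly independent, such that $\sum_jr_j\ot v_j=(1\ot1\ot1\ot\Theta)w$ for some $\Theta\in GL(V)$. Put $R={\rm span}(r_j)$ and $A(w)=TV/(R)$. Every cubic regular algebra has this form, with $\kk w=(R\ot V)\cap(V\ot R)$ and $\dim V\geq 2$ \cite{DV}. Its Hilbert series is $(1-t^2)^{-1}(1-(\dim V)t+t^2)^{-1}$, so it has polynomial growth exactly when $\dim V=2$.

\begin{defn}\label{def:period}
For a superpotential $w$, let $\phi_0=\phi_0(w):V^*\ot V^*\to V\ot V$ be given by $\xi_1\ot\xi_0\mapsto(\xi_0\ot\xi_1\ot1\ot1)w$. As long as $\phi_k$ is invertible, put $\phi_{k+1}=\sK\phi_k$. If the sequence ends with a non-invertible $\phi_m$, the \emph{period} of $w$ is $n(w)=2m+3$. Otherwise $n(w)=\infty$. For a cubic regular algebra $A=A(w)$ we put $n(A)=n(w)$.
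\end{defn}

The period is unchanged by field extension. The cyclic symmetry of $w$ gives $\rho\phi_0\cong\phi_0$, so $\phi_k^*\cong\phi_k$ for all $k$. Consequently, whenever $\phi_k$ is defined and $k\geq1$,
\begin{equation}\label{eq:symmetry}
\rho\phi_k\cong\phi_{k-1}^{-1},\qquad \sL\phi_k\cong\phi_{k-1},\qquad \sL^k\phi_0\cong\phi_{k-1}^{-1}.
\end{equation}
If $n=n(w)=2m+3$ is finite, then $\sL^m\phi_m\cong\phi_0$ and $\rho\sL^{2m}\phi_m\cong\phi_m$. Hence
\begin{equation}\label{eq:length}
\sL^j\phi_m\text{ is defined exactly for } j\leq n-3.
\end{equation}

\begin{proposition}\label{prop:necessary}
If $A$ is cubic regular and $B$ is quantum-symmetrically equivalent to $A$, then $B$ is cubic regular and $n(B)=n(A)$.
\end{proposition}

\begin{proof}
Theorem \ref{thm:invariance} shows that $B$ is AS-regular of dimension three with cubic relations. The equivalence sends the subcomodule $\kk w=(R\ot V)\cap(V\ot R)$ to its counterpart for $B$. It therefore matches the colinear crossings $\phi_0:V^*\ot(V^*\ot\kk w)\to V\ot V$ of the two algebras, and hence all the $\phi_k$.
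\end{proof}

\subsection{The period and the point scheme}

In this subsection $\kk$ is algebraically closed and $A=A(w)$ is cubic regular with $\dim V=2$. We use two facts from \cite[Theorem 1 and \S4]{ATV}. First, $\phi_0$ kills no nonzero pure tensor. Second, the zero scheme of $R$ in $(\mathbb P^1)^3$ is the graph of an automorphism $\alpha:(p_0,p_1)\mapsto(p_1,p_2)$ of a subscheme $E\subseteq\mathbb P^1\times\mathbb P^1$, which is either the whole surface or a divisor of bidegree $(2,2)$. Put $\cL=\mathcal O(1,0)|_E$ and $\cL_i=(\alpha^i)^*\cL$.

\begin{lemma}\label{lem:pure}
No $\phi_k$ kills a nonzero pure tensor. If $\phi_m$ is not invertible, then its kernel is spanned by a nondegenerate tensor, and its image is the kernel of a nondegenerate bilinear form.
\end{lemma}

\begin{proof}
Let $k\geq1$ and write $\phi_{k-1}:X_1\ot X_2\to Y_1\ot Y_2$. Suppose $\phi_k$ kills $\xi\ot y\neq0$, and let $x$ span $\ker\xi$. Then $\phi_{k-1}^{-1}(y\ot Y_2)\subseteq x\ot X_2$, with equality by dimension. So $\phi_{k-1}(x\ot X_2)=y\ot Y_2$, and $\rho\phi_{k-1}$ kills $y^\perp\ot x$. But $\rho\phi_{k-1}$ is invertible, by \eqref{eq:symmetry} if $k\geq2$ and because $\rho\phi_0\cong\phi_0$ if $k=1$. This proves the first claim. Every two-dimensional subspace of $\kk^2\ot\kk^2$ contains a nonzero pure tensor, and $\phi_m^*\cong\phi_m$. The second claim follows.
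\end{proof}

\begin{proposition}\label{prop:points}
The period $n(A)$ is the least odd $n\geq1$ with $\cL_n\cong\cL$, and is $\infty$ if there is no such $n$.
\end{proposition}

\begin{proof}
For a two-dimensional space $X$, a \emph{point of type $i$} is a line subbundle $x\subseteq X\ot\mathcal O_E$ with $x\cong\cL_i^{-1}$. Its annihilator $x^\perp$ has the same type. Since $h^0(\mathcal O_E)=1$ and $h^0(\cL_i)=2$, such a point identifies $X^*$ with $H^0(\cL_i)$. Say that a crossing has type $(a,b;c,d)$ if it maps $x_1\ot x_2$ onto $y_1\ot y_2$ for some points of these respective types.

Let $p_i\subseteq V^*\ot\mathcal O_E$ be the tautological points. The line subbundle $\phi_0(p_1\ot p_0)$ is killed by $p_2$ in its first factor. By cyclic symmetry, it is killed by $\Theta^*p_{-1}$ in its second factor. So $\phi_0$ has type $(1,0;2,-1)$. In particular $\cL_1\ot\cL_0\cong\cL_2\ot\cL_{-1}$, so that $\cL_{i+2}\ot\cL_i^{-1}$ is independent of $i$.

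Suppose $\phi_k$ is invertible and maps $x_1\ot x_2$ onto $y_1\ot y_2$. Then $\phi_{k+1}(x_1^\perp\ot y_1)\subseteq X_2\ot y_2^\perp$. By Lemma \ref{lem:pure} this image is a line subbundle, so it equals $x'\ot y_2^\perp$ with $x'\cong x_1\ot y_1\ot y_2^{-1}$. By induction, $\phi_k$ has type $(1,2k;2k+2,-1)$.

Call $j\geq1$ \emph{independent} if the multiplication $H^0(\cL_0)\ot H^0(\cL_j)\to H^0(\cL_0\ot\cL_j)$ is injective. This forces $\cL_j\not\cong\cL$. It is equivalent to saying that no nonzero linear form vanishes on $x\ot x'$, for points whose types differ by $j$. The number $1$ is independent, as $E$ lies on no divisor of bidegree $(1,1)$. If $\phi_k$ is invertible and $|2k-1|$ is independent, the type of $\phi_k$ shows that $2k+3$ is independent. So if $\phi_k$ is defined, then $1,3,\dots,2k+1$ are independent. If $\phi_m$ is not invertible, a nondegenerate form vanishes on $y_1\ot y_2$ by Lemma \ref{lem:pure}. Then $y_1\cong y_2$, that is, $\cL_{2m+3}\cong\cL$.
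\end{proof}

\subsection{Twisting crossings}

A multilinear form on a Hopf algebra $H$ acts on tensor products of comodules, and convolution corresponds to composition. In leg notation, a 2-cocycle $\sigma$ is thus a normalized invertible bilinear form $J$ with
\begin{equation}\label{eq:cocycle}
J_{12,3}J_{12}=J_{1,23}J_{23}.
\end{equation}
It gives a second monoidal structure on the forgetful functor. The resulting fiber functor sends a colinear crossing $\phi$ to $\phi^\sigma=J_{Y_1,Y_2}^{-1}\,\phi\,J_{X_1,X_2}$.

\begin{lemma}\label{lem:sequence}
Let $w_1,w_2$ be superpotentials. Let $a_i$, $i\in\ZZ$, be totally invertible matrices over an algebra $T$ with $(a_i\ot a_{i+1}\ot a_{i+2}\ot a_{i+3})w_2=w_1$ for all $i$. Let $T^{\ZZ}[z^{\pm1}]$ be the skew Laurent ring with $z\,(x_i)_i=(x_{i+1})_i\,z$. Then there is an algebra map
\[
\cI(A(w_1),A(w_2))\to T^{\ZZ}[z^{\pm1}],\qquad a\mapsto(a_i)_i\,z,\qquad b\mapsto(a_{i-1}^{[1]})_i\,z^3.
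\]
In particular, $\cI(A(w_1),A(w_2))\neq0$ if $T\neq0$.
\end{lemma}

\begin{proof}
Use the bases $(r_j)$ of the relation spaces. Cancelling the first factor in the hypothesis for the index $i-1$ gives $(a_i\ot a_{i+1}\ot a_{i+2})\iota_{A(w_2)}=\iota_{A(w_1)}a_{i-1}^{[1]}$, which is the required relation. The images of $a$ and $b$ are totally invertible, since $((c_i)_iz^d)^{[1]}=(c^{[1]}_{i-d})_iz^{-d}$.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $H$ be a Hopf algebra with bijective antipode, $\sigma$ a 2-cocycle on $H$, and $\phi$ a crossing of finite-dimensional comodules. Suppose that $\phi\cong\phi_0(w_1)$ and $\phi^\sigma\cong\phi_0(w_2)$ as crossings of vector spaces, for superpotentials $w_1,w_2$. Then $A(w_1)\approx A(w_2)$.
\end{lemma}

\begin{proof}
Put $\sigma_1=\varepsilon\ot\varepsilon$ and $\sigma_2=\sigma$, with fiber functors $G_1,G_2$. By duality, $\phi$ is a morphism $\omega_0:\kk\to Z_0\ot Z_1\ot Z_2\ot Z_3$. Extend the sequence of comodules in both directions by $Z_{i+4}=Z_i^{**}$. The bijections $\Hom^H(\kk,Z\ot W)\cong\Hom^H(\kk,W\ot Z^{**})$ produce morphisms $\omega_i:\kk\to Z_i\ot\cdots\ot Z_{i+3}$ for all $i\in\ZZ$. Under $G_\beta$ these bijections become cyclic permutations. By the cyclic symmetry of $w_\beta$, we can choose bases of the spaces $G_\beta(Z_i)$ successively so that every $G_\beta(\omega_i)$ equals $w_\beta$.

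Let $H(\beta,\gamma)$ be the space $H$ with product $\sum\sigma_\beta^{-1}(x_1,y_1)\,x_2y_2\,\sigma_\gamma(x_3,y_3)$. With the comultiplication of $H$, these four algebras form a cogroupoid \cite[\S3.3]{Bi14}. Call a family of matrices $c^{\beta\gamma}$ over them \emph{multiplicative} if $\Delta(c^{\beta\delta}_{ik})=\sum_jc_{ij}^{\beta\gamma}\ot c_{jk}^{\gamma\delta}$ and $\varepsilon(c^{\beta\beta})=1$. The antipodes show that such matrices are invertible. Multiplicative families are closed under $(-)^{[1]}$ and $\ot$.

Let $a_i^{\beta\gamma}$ be the coefficient matrix of $Z_i$, with rows in the basis for $G_\beta$ and columns in the basis for $G_\gamma$. This family is multiplicative, hence totally invertible. Colinearity of $\omega_i$ says that $(a_i^{\beta\gamma}\ot\cdots\ot a_{i+3}^{\beta\gamma})w_\gamma=w_\beta$ in $H(\beta,\gamma)$. Compose the map of Lemma \ref{lem:sequence} with the linear map $(x_i)_iz^d\mapsto x_0$ to get
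\[
\pi_{\beta\gamma}:\cI(A(w_\beta),A(w_\gamma))\to H(\beta,\gamma).
\]
The source is spanned by the entries of tensor products of the matrices $a^{[j]},b^{[j]}$, and $\pi$ sends each such product to a multiplicative family. So $\pi$ commutes with $\Delta$ and $\varepsilon$. The forms $\varphi=\varepsilon\pi_{12}$ and $\psi=\varepsilon\pi_{21}$ now give $A(w_1)\approx A(w_2)$.
\end{proof}

Our cocycles will be built from pairings. Let $\mathcal F_\ell$ be the free Hopf algebra with bijective antipode on an $\ell\times\ell$ matrix coalgebra. It is generated by the coefficients of $\ell$-dimensional comodules $U_j$, $j\in\ZZ$, with $U_{j+1}=U_j^*$, and its relations say that $\ev$ and $\coev$ are colinear. A \emph{word} is a tensor product of the $U_j$. Let $H$ be $\mathcal F_\ell$, or its quotient by the relations making one further map $\Psi$ between words colinear. Then $H$ is a Hopf algebra with bijective antipode. By its presentation, a multilinear form on $H$ is the same as a family of operators on tuples of words that is natural in each variable for $\ev$, $\coev$ and $\Psi$, tensored with identities.

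\begin{lemma}\label{lem:pairing}
Let $c_{i,j}:U_i\ot U_j\to U_j\ot U_i$ be invertible linear maps with $c_{i+1,j}=\sK c_{i,j}$ and $c_{i,j+1}=\sL c_{i,j}$. Extend $c$ to words by
\[
c_{X\ot Y,Z}=(c_{X,Z}\ot1)(1\ot c_{Y,Z}),\qquad c_{X,Y\ot Z}=(1\ot c_{X,Z})(c_{X,Y}\ot1).
\]
If $\Psi$ is present, assume that $c$ is natural for $\Psi$ in both variables. Then $r=Pc$ is an invertible bilinear form on $H$, with $r_{12,3}=r_{13}r_{23}$ and $r_{1,23}=r_{13}r_{12}$.
\end{lemma}

\begin{proof}
For generators $X,Z$ we have $c_{X^*,Z}=\rho(c_{X,Z}^{-1})$. The duality axioms turn this into
\[
(1\ot\ev)(c_{X^*,Z}\ot1)=(\ev\ot1)(1\ot c_{X,Z}^{-1}),\qquad
(1\ot c_{X^*,Z})(\coev\ot1)=(c_{X,Z}^{-1}\ot1)(1\ot\coev).
\]
This is naturality for $\ev$ and $\coev$ in the first variable. For the second variable, apply the same argument to $c^{-1}$, using $c_{X,Z^*}^{-1}=\rho(c_{X,Z})$. The last two formulas restate the extension rules.
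\end{proof}

\section{The quantum-symmetric equivalence class of a cubic regular algebra}

We now show that the period is a complete invariant, treating infinite and finite period separately.

\subsection{Infinite period}

\begin{thm}\label{thm:infinite}
Over any field, an algebra is quantum-symmetrically equivalent to $Q$ if and only if it is isomorphic to $A(w)$ for a superpotential $w\in V^{\ot 4}$ with $\dim V\geq2$ and $n(w)=\infty$. Every such algebra is cubic regular. Two of them are 2-cocycle twists of each other if and only if they have equally many generators.
\end{thm}

\begin{proof}
The superpotential $x^2y^2-xy^2x-yx^2y+y^2x^2$ of $Q$ has $\phi_0\cong P$, and $\sK P=P$. So $n(Q)=\infty$, and necessity follows from Proposition \ref{prop:necessary}.

Let $n(w)=\infty$ and $\ell=\dim V$. Choose bases to regard $\phi_0=\phi_0(w)$ as an operator on $U_0\ot U_0$. Let $c_{i,j}$ be $\sK^{i-j}\phi_0$ if $i\geq j$ and $\sL^{j-i}\phi_0$ if $i\le j$, transposed $\min(i,j)$ times. By \eqref{eq:symmetry} these maps exist and are invertible. They satisfy the recursions of Lemma \ref{lem:pairing}, since $\sK\sL=\sL\sK$ is transposition. Let $r$ be the resulting form on $\mathcal F_\ell$, and define a form on $\mathcal F_\ell\ot\mathcal F_\ell$ by
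\[
\sigma(x\ot x',y\ot y')=r(x,y')\varepsilon(x')\varepsilon(y).
\]
The two sides of \eqref{eq:cocycle} are $r_{13'}r_{23'}r_{12'}$ and $r_{13'}r_{12'}r_{23'}$. They agree, so $\sigma$ is a 2-cocycle. Let $U_0$ and $U_0'$ be the generating comodules of the two tensor factors. The flip $P:U_0\ot U_0'\to U_0'\ot U_0$ is colinear, and $P^\sigma=Pr=\phi_0$. Also $P=\phi_0(w_\ell)$ for $w_\ell=\sum_{i,j=1}^\ell x_ix_jx_ix_j$. Lemma \ref{lem:twist} gives $A(w)\approx A(w_\ell)$. In particular $Q\approx A(w_2)$, and the assertion on twists follows from Proposition \ref{prop:criterion}(2).

It remains to compare $w_\ell$ with $w_2$. Choose $D\in GL_2(\bar\kk)$ with $\tr(D^{-1}D^t)=\ell$; an antidiagonal matrix will do. By Bichon's theorem \cite{Bi03} (see also \cite[\S3.1]{Bi14}), this trace condition implies that the algebra $T_0$ generated by an $\ell\times2$ matrix $u$ subject to $u^{-1}=D^{-1}u^t$ is nonzero. For $G\in GL_2(\bar\kk)$ we have $(uG)^{[1]}=u\,D^{[1]}G^{[1]}$. Hence there are matrices $u_j=uG_j$, $j\in\ZZ$, with $u_{j+1}=u_j^{[1]}$. Over $T_0\ot T_0$, let $a_{2j}$ and $a_{2j+1}$ be the copies of $u_j$ in the first and second factor. The identity $u_ju_{j+1}^t=1$ gives $(a_i\ot\cdots\ot a_{i+3})w_2=w_\ell$. By Lemma \ref{lem:sequence}, $\cI(A(w_\ell),A(w_2))\neq0$. So $A(w)$ is equivalent to $Q$, and it is cubic regular by Proposition \ref{prop:necessary}.
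\end{proof}

\subsection{Normal forms for finite period}

In this subsection and the next, $\kk=\CC$ and $V=\CC e_+\oplus\CC e_-$. We omit tensor signs between vectors and put
\[
f_1=e_+e_--e_-e_+,\quad f_2=e_+e_-+e_-e_+,\quad f_3=e_+e_++e_-e_-,\quad f_4=e_+e_+-e_-e_-.
\]
Identify $V^*$ with $V$ so that $\coev=f_1$. Then $\ev(e_-e_+)=1=-\ev(e_+e_-)$. Write $\mu\oplus M$ for the operator that is the scalar $\mu$ on $\CC f_1$ and $M$ on the space $S^2V$ of symmetric tensors. Let $M^\dagger$ be the adjoint for the $SL_2$-invariant quadratic form on $S^2V$, for which $f_2,f_3,f_4$ are orthogonal. If $M=M^\dagger$, then
\begin{equation}\label{eq:rotation}
\rho(\mu\oplus M)=-\big((\mu+s)\oplus(M-s)\big),\qquad s=\tfrac12(\tr M-\mu).
\end{equation}
Indeed, $\rho$ is linear and $SL_2$-equivariant. It interchanges the identity with $\coev\circ\ev=(-2)\oplus0$. It negates the matrix unit $e_-e_-\mapsto e_+e_+$, which generates the irreducible module of all $0\oplus M$ with $M$ self-adjoint and traceless. In particular, $\rho^2$ is the identity on the operators in \eqref{eq:rotation}.

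For $p=e^{i\pi\tau}$ with $0<|p|<1$, we use the Jacobi theta functions in the following normalization, with $k$ running over positive integers:
\begin{align*}
\theta_1(x)&=\sin x\prod_{k\text{ even}}(1-p^ke^{2ix})(1-p^ke^{-2ix}),&
\theta_2(x)&=\cos x\prod_{k\text{ even}}(1+p^ke^{2ix})(1+p^ke^{-2ix}),\\
\theta_3(x)&=\prod_{k\text{ odd}}(1+p^ke^{2ix})(1+p^ke^{-2ix}),&
\theta_4(x)&=\prod_{k\text{ odd}}(1-p^ke^{2ix})(1-p^ke^{-2ix}).
\end{align*}
Put $\Lambda=\pi\ZZ+\pi\tau\ZZ$. We also allow the \emph{trigonometric} case $p=0$, $\Lambda=\pi\ZZ$, and the \emph{rational} case $(\theta_a)=(x,1,1,1)$, $\Lambda=0$. In all cases, some $\theta_a$ vanishes at $x$ if and only if $2x\in\Lambda$. For $\lambda$ with $2\lambda\notin\Lambda$, Baxter's $R$-matrix \cite{Baxter} is given by
\[
\sR_p(u)f_a=\frac{\theta_a((\lambda+u)/2)}{\theta_a((\lambda-u)/2)}\,f_a\qquad(a=1,2,3,4).
\]
It is defined when $\lambda-u\notin\Lambda$, and is then invertible if and only if $\lambda+u\notin\Lambda$. We recall its unitarity and crossing symmetry, with a proof to fix the signs.

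\begin{lemma}\label{lem:crossing}
We have $\sR_p(u)^{-1}=\sR_p(-u)$ and $\rho\sR_p(u)=-\dfrac{\theta_1(u)}{\theta_1(\lambda-u)}\sR_p(\lambda-u)$.
\end{lemma}

\begin{proof}
The first identity is clear. Put $x=(\lambda-u)/2$ and $\nu_a(x)=\theta_a(x-\lambda)/\theta_a(x)$. By \eqref{eq:rotation}, the second says that the four functions
\[
\nu_a(x)-\frac12\sum_b\nu_b(x)-\frac{\theta_1(\lambda-2x)}{\theta_1(2x)}\,\nu_a\Big(\frac\lambda2-x\Big)
\]
vanish. Suppose $p\neq0$. Translating $x$ by $\pi/2$ permutes these functions, and translating by $\pi\tau/2$ permutes them and multiplies them by $e^{i\lambda}$. They have at most simple poles, located in $\frac12\Lambda$. Their residues at $0$ vanish, because $\nu_1(\lambda/2)=-1$ and $\nu_a(\lambda/2)=1$ for $a>1$. So they are entire and $\pi$-periodic, with multiplier $e^{2i\lambda}$ under translation by $\pi\tau$. Since $\lambda\notin\Lambda$, all their Fourier coefficients vanish. The other two cases are limits of this one.
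\end{proof}

Let $o\geq3$ be the order of $\lambda$ in $\CC/\Lambda$, possibly infinite. Lemma \ref{lem:crossing} shows that
\begin{equation}\label{eq:chain}
\sL^j\sR_p(-\lambda)\text{ is defined exactly for }j\leq o-3,\text{ and is then a nonzero multiple of }\sR_p(-(j+1)\lambda).
\end{equation}
Fix an odd integer $n=2m+3\geq3$. Call $\lambda$ \emph{admissible} if it lies in $\frac{4\pi}n\ZZ$ and has order $n$ in $\mathbb R/\pi\ZZ$. Every element of order $n$ in $\CC/\pi\ZZ$ has an admissible representative.

\begin{lemma}\label{lem:normal}
Let $\psi=0\oplus M$ with $M$ invertible, and suppose that $\sL^j\psi$ is defined exactly for $j\leq n-3$. Then one of the following holds.
\begin{itemize}
\item[(E)] For every admissible $\lambda$ there is $p$ with $0<|p|<1$ and $\psi\cong\sR_p(-\lambda)$.
\item[(T)] For some admissible $\lambda$ we have $\psi\cong\sR_0(-\lambda)$.
\item[(J)] For some admissible $\lambda$ we have $\psi\cong0\oplus M'$ for every self-adjoint, non-diagonalizable $M'$ with eigenvalues $1/\cos\lambda,1,1$.
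\end{itemize}
Case {\rm(E)} holds whenever $M^\dagger M$ has distinct eigenvalues, as it does for $\psi=\sR_p(-\lambda)$ with $p\neq0$.
\end{lemma}

\begin{proof}
The map $SL_2\to SO(S^2V)$ is onto. So multiplying $M$ on either side by orthogonal operators, or by a scalar, does not change the isomorphism class of $\psi$. Similar self-adjoint complex operators are orthogonally similar \cite[Chapter XI]{Gant}. Hence the class of $\psi$ depends only on the similarity class of $M^\dagger M$ up to a scalar. We may therefore replace $M$ by a square root of $M^\dagger M$ that is a polynomial in $M^\dagger M$. By \eqref{eq:rotation}, the range of $j$ for which $\sL^j\psi$ is defined then depends only on the eigenvalues $\mu_2,\mu_3,\mu_4$ of $M$. Two of these are equal if their squares are.

The nonzero eigenvalues of $\sR_p(-\lambda)$ are $\theta_a(0)/\theta_a(\lambda)$ for $a=2,3,4$. If $\mu_2=\mu_3=\mu_4$, they are proportional to those of the rational case. There $o=\infty$, so \eqref{eq:chain} excludes this. If exactly two are equal, then the $\mu_a^2$ are proportional to $\cos^{-2}\lambda,1,1$ for some $\lambda$ with $2\lambda\notin\pi\ZZ$. By \eqref{eq:chain}, $\lambda$ has order $n$, so we may take it admissible. This gives (T) or (J), according as $M$ is diagonalizable or not.

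Suppose the $\mu_a^2$ are distinct, and let $c$ be the mean of the $\mu_a^{-2}$. By uniformization there is a lattice $\Lambda$ whose Weierstrass function $\wp$ takes the values $c-\mu_a^{-2}$ at the half-periods. Choose $\lambda$ with $\wp(\lambda)=c$; then $2\lambda\notin\Lambda$. Choose an oriented basis of $\Lambda$ and rescale so that its first vector is $\pi$. The numbers $(\theta_a(\lambda)/\theta_a(0))^2$ are proportional to the three differences between $\wp(\lambda)$ and the half-period values \cite[Chapter XXI]{WW}. They are thus distinct, and proportional to the $\mu_a^{-2}$ in some order. So $\psi\cong\sR_p(-\lambda)$, and $\lambda$ has order $n$ by \eqref{eq:chain}. The group $SL_2(\ZZ)$ acts transitively on the elements of order $n$ in $(\ZZ/n)^2$. A suitable choice of basis therefore makes $\lambda$ congruent to any given admissible value, which is (E).
\end{proof}

\subsection{Elliptic 2-cocycles at roots of unity}

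Fix an admissible $\lambda$ and put $q=e^{i\lambda}$. Identify each comodule $U_j$ of $\mathcal F_2$ with $V$, using $V^*=V$. Let $H_\lambda$ be the quotient of $\mathcal F_2$ over which
\[
\Psi=\sR_0(-\lambda):U_0\ot U_1\to U_1\ot U_0
\]
is colinear.

\begin{proposition}\label{prop:elliptic}
\begin{enumerate}
\item For $0<|p|<1$ there is a 2-cocycle $\sigma$ on $H_\lambda$ such that $\Psi^\sigma$ is a nonzero multiple of $\sR_p(-\lambda)$.
\item There is a 2-cocycle $\sigma$ on $H_\lambda$ with $\Psi^\sigma=0\oplus M'$, where $M'$ is as in {\rm(J)}.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: pairings.} The operator $\sR_0(u)$ is the six-vertex $R$-matrix. It fixes $e_+e_+$ and $e_-e_-$, and its matrix on $e_+e_-,e_-e_+$ is
\[
\frac1{\sin(\lambda-u)}\begin{pmatrix}\sin\lambda&-\sin u\\-\sin u&\sin\lambda\end{pmatrix}.
\]
It satisfies the Yang--Baxter equation \cite[Chapter 9]{Baxter}
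\[
\sR_0(u)_{12}\,\sR_0(u+v)_{23}\,\sR_0(v)_{12}=\sR_0(v)_{23}\,\sR_0(u+v)_{12}\,\sR_0(u)_{23}.
\]
Since $q^2$ has odd order, the numbers $q^{2k}+1$ are bounded away from zero. So
\[
\kappa(u)=e^{i\lambda/2}\exp\sum_{k\geq1}\frac{q^{2k}-1}{q^{2k}+1}\,\frac{e^{2iku}}k
\]
converges for ${\rm Im}\,u>0$, and $\kappa(u)\kappa(u+\lambda)=\sin u/\sin(u+\lambda)$. Put $C(u)=\kappa(u)\sR_0(u)$, which is invertible for ${\rm Im}\,u>0$. Lemma \ref{lem:crossing} gives $\sK C(u)=C(u+\lambda)$. As $\rho^2=1$ on these operators, also $\sL C(u)=C(u-\lambda)$.

For ${\rm Im}\,\xi>0$, put $c_{i,j}=C(\xi+(i-j)\lambda)$. By the Yang--Baxter equation, $c$ is natural for $\Psi$ in both variables. Lemma \ref{lem:pairing} yields a form $r^\xi$ on $H_\lambda$. These forms satisfy
\begin{equation}\label{eq:YB}
r^\xi_{12}\,r^{\xi+\xi'}_{13}\,r^{\xi'}_{23}=r^{\xi'}_{23}\,r^{\xi+\xi'}_{13}\,r^\xi_{12}.
\end{equation}
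On triples of generators this is the Yang--Baxter equation, and it extends to words by the last two formulas of Lemma \ref{lem:pairing}.

\emph{Step 2: an infinite product.} The maps $\ev$, $\coev$ and $\Psi$ preserve the weight operator $h={\rm diag}(1,-1)$, so $h$ is a primitive element of $H_\lambda^*$. They also commute with the diagonal action of $\chi=\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$, so $\chi$ is a character of $H_\lambda$. We have $\chi h\chi^{-1}=-h$, and $r^\xi$ commutes with $\chi\ot\chi$ and with $h_1+h_2$. With $\zeta=e^{iu}$, the eigenvalues of $P\sR_0(u)$ on $f_1,f_2,f_3,f_4$ are
\begin{equation}\label{eq:eigen}
q^{-1}\frac{1-q\zeta}{1-q^{-1}\zeta},\qquad q^{-1}\frac{1+q\zeta}{1+q^{-1}\zeta},\qquad1,\qquad1.
\end{equation}
Hence $PC(u)=g^2+O(\zeta)$, where $g=\exp(i\lambda\,h\ot h/4)$. Write $p=e^{i\xi}$ and put
\[
r_k=(\chi^k\ot1)\,r^{k\xi}\,(\chi^k\ot1)^{-1}\qquad(k\geq1).
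\]
These forms still satisfy the last two formulas of Lemma \ref{lem:pairing}. The form $r_k$ commutes with $h_1+(-1)^kh_2$, and on any fixed pair of words $r_k=g^{2(-1)^k}+O(|p|^k)$. So $r_{2k-1}r_{2k}=1+O(|p|^{2k})$, and
\[
J^0=\lim_{N\to\infty}r_1r_2\cdots r_{2N},\qquad J=J^0g^{-1}
\]
are normalized invertible bilinear forms on $H_\lambda$.

\emph{Step 3: the cocycle identity.} Put $a_k=(r_k)_{12}$, $b_k=(r_k)_{23}$ and $c_k=(r_k)_{13}$. Conjugating \eqref{eq:YB} by $\chi^{i+j}\ot\chi^j\ot1$ gives $a_ic_{i+j}b_j=b_jc_{i+j}a_i$. In the lattice $\ZZ_{\geq0}^2$, label the step $(i,j)\to(i+1,j)$ by $c_{i+j+1}a_{i+1}$ and the step $(i,j)\to(i,j+1)$ by $c_{i+j+1}b_{j+1}$. By the last identity, the two paths around a unit square have the same product, taken from left to right. The two extreme paths from $(0,0)$ to $(2N,2N)$ give
\begin{equation}\label{eq:paths}
\prod_{k=1}^{2N}(c_kb_k)\ \prod_{k=1}^{2N}(c_{2N+k}a_k)=\prod_{k=1}^{2N}(c_ka_k)\ \prod_{k=1}^{2N}(c_{2N+k}b_k).
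\end{equation}
Let $N\to\infty$ on a fixed triple of words. The first product on the left tends to $J^0_{12,3}$. In the second, the $k$th pair of factors is $1+O(|p|^{2k})$ uniformly in $N$, and it tends to $g_{13}^{-2}a_{2k-1}g_{13}^2a_{2k}$. Now $g_{13}^2=(g_{13}g_{23}^{-1})g_{12,3}$, where $g_{13}g_{23}^{-1}$ commutes with $a_{2k-1}$ and $g_{12,3}=g_{13}g_{23}$ commutes with $a_{2k}$. So the second product tends to $g_{12,3}^{-1}J^0_{12}\,g_{12,3}$, and the left side of \eqref{eq:paths} tends to $J_{12,3}J_{12}\,g_{12}g_{13}g_{23}$. In the same way, using $g_{13}^2=(g_{13}g_{12}^{-1})g_{1,23}$, the right side tends to $J_{1,23}J_{23}\,g_{12}g_{13}g_{23}$. Thus $J$ satisfies \eqref{eq:cocycle}.

\emph{Step 4: proof of} (1). The operator $\chi\ot1$ interchanges the lines spanned by $f_1$ and $f_4$, and those spanned by $f_2$ and $f_3$. So $r_k$ is diagonal in the basis $(f_a)$ of $U_i\ot U_j$. Up to a scalar, its eigenvalues are \eqref{eq:eigen} with $\zeta=p^kq^{i-j}$, in reverse order when $k$ is odd. Therefore $\Psi^\sigma=J_{U_1,U_0}^{-1}\Psi J_{U_0,U_1}$ kills $f_1$, and its eigenvalues on $f_2,f_3,f_4$ are
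\[
\frac1{\cos\lambda}\prod_{k\text{ even}}\frac{(1+p^k)^2}{(1+q^2p^k)(1+q^{-2}p^k)},\qquad
\prod_{k\text{ odd}}\frac{(1+p^k)^2}{(1+q^2p^k)(1+q^{-2}p^k)},\qquad
\prod_{k\text{ odd}}\frac{(1-p^k)^2}{(1-q^2p^k)(1-q^{-2}p^k)},
\]
each multiplied by $z(p)=\prod_{k\geq1}\kappa(k\xi-\lambda)/\kappa(k\xi+\lambda)$. So $\Psi^\sigma=z(p)\sR_p(-\lambda)$. Note that $z(p)\neq0$ and that $z(p)\to1$ as $p\to0$.

\emph{Step 5: proof of} (2). Let $0<p<1$, and let $D$ be the character $p^{-h/4}$ of $H_\lambda$. The conjugate $J'$ of $J$ by $D\ot D$ is again a 2-cocycle. This conjugation fixes $g$, and it fixes $r_k$ for even $k$. For odd $k$, the only off-diagonal entries of $r_k$ on $U_i\ot U_j$ connect $e_+e_+$ with $e_-e_-$. They are holomorphic in $p$ and divisible by $p^k$, and conjugation multiplies them by $p^{-1}$ and $p$. So as $p\to0$, the conjugate of $r_1$ tends to an invertible triangular matrix, while for $k\geq2$ the conjugate of $r_k$ is $g^{2(-1)^k}+O(p^{k-1})$. On words these forms are products of such operators. Hence $J'$ tends to an invertible form, which is a 2-cocycle $\sigma$. We have
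\[
\Psi^\sigma=\lim_{p\to0}\,(D\ot D)\,\sR_p(-\lambda)\,(D\ot D)^{-1}.
\]
The eigenvalues of $\sR_p(-\lambda)$ on $f_3$ and $f_4$ are $1\pm4p\sin^2\lambda+O(p^2)$. So the limit is $0\oplus M'$, where $M'$ is self-adjoint, multiplies $f_2$ by $1/\cos\lambda$, and acts on $e_+e_+,e_-e_-$ by $\left(\begin{smallmatrix}1&4\sin^2\lambda\\0&1\end{smallmatrix}\right)$.
\end{proof}

\subsection{Determining the quantum-symmetric equivalence classes}

\begin{thm}\label{thm:main}
Let $\kk$ have characteristic zero, let $A$ be a cubic regular algebra of polynomial growth, and let $B$ be a connected graded algebra of polynomial growth generated in degree one. The following are equivalent: {\rm(1)} $A$ and $B$ are quantum-symmetrically equivalent; {\rm(2)} $B$ is a 2-cocycle twist of $A$; {\rm(3)} $B$ is cubic regular and $n(B)=n(A)$. If $\epsilon$ has odd order $n\geq3$, then $n(U(\epsilon))=n$.
\end{thm}

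\begin{proof}
The implication (2)$\Rightarrow$(1) is \cite[Theorem 2.2.3]{HNUVVW}, and (1)$\Rightarrow$(3) is Proposition \ref{prop:necessary}. Assume (3). Both algebras have two generators, so Theorem \ref{thm:infinite} gives (2) if the period is infinite. Let the period be $n=2m+3$. The algebras are defined over a finitely generated subfield of $\kk$, which embeds in $\CC$. By Proposition \ref{prop:criterion}(2), it suffices to prove that $A\approx B$ when $\kk=\CC$.

Let $\lambda$ be admissible and $|p|<1$. Since $-(m+1)\lambda\equiv\lambda/2\pmod{2\pi}$, \eqref{eq:chain} gives
\[
\sL^m\sR_p(-\lambda)\cong\sR_p(\lambda/2).
\]
Define $w_{p,\lambda}\in V^{\ot4}$ by $\phi_0(w_{p,\lambda})=\sR_p(\lambda/2)$. This operator has rank at least three, and $\rho$ negates it by Lemma \ref{lem:crossing}. So $w_{p,\lambda}$ is a superpotential. Put $x=e_+$, $y=e_-$ and $\epsilon=e^{i\lambda/2}$. The explicit form of $\sR_0$ gives
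\[
w_{0,\lambda}=x^2y^2+xy^2x+y^2x^2+yx^2y-(\epsilon+\epsilon^{-1})(xyxy+yxyx),
\]
so $A(w_{0,\lambda})=U(\epsilon)$. By Lemma \ref{lem:crossing}, $\phi_k(w_{0,\lambda})\cong\sR_0(-(m+1-k)\lambda)$, which is invertible for $k<m$ and not for $k=m$. Thus $n(U(\epsilon))=n$. As $\lambda$ varies, $\epsilon$ runs through all primitive $n$th roots of unity, which proves the last assertion.

Let $w$ be the superpotential of $A$. By Lemma \ref{lem:pure}, we can choose bases in which $\phi_m(w)$ has kernel $\CC f_1$ and image $S^2V$. By \eqref{eq:length}, Lemma \ref{lem:normal} applies to it. Together with Proposition \ref{prop:elliptic}, it provides an admissible $\lambda$ and a 2-cocycle $\sigma$ on $H_\lambda$, trivial in case (T), with $\Psi^\sigma\cong\phi_m(w)$. The colinear crossing $\sL^m\Psi$ has underlying linear crossing isomorphic to $\phi_0(w_{0,\lambda})$, and its twist is isomorphic to $\sL^m\phi_m(w)\cong\phi_0(w)$. Lemma \ref{lem:twist} gives $A\approx A(w_{0,\lambda})$. Likewise $B\approx A(w_{0,\lambda'})$ for some admissible $\lambda'$.

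Finally, fix $p$ with $0<|p|<1$. The crossing $\sR_p(-\lambda)$ falls under case (E), so it is isomorphic to a twist of $\Psi$ both over $H_\lambda$ and over $H_{\lambda'}$. Applying $\sL^m$ and Lemma \ref{lem:twist} twice gives $A(w_{0,\lambda})\approx A(w_{p,\lambda})\approx A(w_{0,\lambda'})$. Hence $A\approx B$.
\end{proof}

\begin{Cor}\label{cor:list}
Let $\kk$ be algebraically closed of characteristic zero, and choose a root of unity $\epsilon_n$ of each odd order $n\geq 3$.
\begin{enumerate}
\item Every AS-regular algebra of dimension three and polynomial growth, generated in degree one, is a 2-cocycle twist of exactly one of
\[
\kk[x,y,z],\quad Q,\quad U(\epsilon_3),\quad U(\epsilon_5),\quad U(\epsilon_7),\quad\dots
\]
No two algebras in this list are quantum-symmetrically equivalent.
\item Let $A$ be an $N$-Koszul AS-regular algebra, $N\geq2$, whose Hilbert series is that of a weighted polynomial ring and whose Gelfand--Kirillov dimension equals its global dimension. Then $A$ is quantum-symmetrically equivalent to exactly one of the algebras $\kk[x_1,\dots,x_d]$, $Q$, $U(\epsilon_n)$.
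\end{enumerate}
\end{Cor}

\begin{proof}
The Koszul algebras are covered by \cite[Theorem 5.1.1]{HNUVVW} and the cubic ones by Theorem \ref{thm:main}. For (2), Nakamura \cite{Na} proved that these hypotheses force $A$ to be $3$-Koszul of dimension three when $N\geq3$.
\end{proof}

\section{Continuous families of quantum-symmetric equivalence classes}

We end by showing that no classification by countably many invariant values exists over $\CC$ in dimension four, or for $N$-Koszul algebras of dimension three without a growth condition.

\subsection{Two families}

Let $\kk$ have characteristic zero and let $v\neq0,\pm1$. The algebra
\[
D_v=\kk\langle x,y\rangle/\big(xy^2+vyxy+y^2x,\ \ x^3y+(v+1)x^2yx+(v+1)xyx^2+yx^3\big)
\]
is noetherian and AS-regular of dimension four; it is $D(v,1)$ in \cite[Theorems A and B]{LPWZ}. For the second family, put $(c_0,\dots,c_4)=(1,v,0,v,1)$ and
\[
w=\sum_{i+j+l=4}c_j\,y^ixy^jxy^l=xr_x+yr_y=r_xx+r_yy,\qquad B_v=\kk\langle x,y\rangle/(r_x,r_y).
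\]

\begin{thm}\label{thm:moduli}
The algebra $B_v$ is $5$-Koszul and AS-regular of dimension three. If $D_v$ is quantum-symmetrically equivalent to $D_{v'}$, or $B_v$ to $B_{v'}$, then $v^2=v'^2$.
\end{thm}

\begin{proof}
In the degree-lexicographic order with $x>y$, the leading words of $r_x$ and $r_y$ are $xy^4$ and $x^2y^3$. Their only overlap is $x^2y^4$, and the two expressions for $w$ resolve it. Anick's resolution \cite{Anick} of $\kk$ therefore has ranks $1,2,2,1$ in degrees $0,1,5,6$. So $B_v$ is $5$-Koszul of global dimension three. Write $w=(x\ y)M(x\ y)^t$. On either side, the minimal resolution of $\kk$ is given by the matrices $(x\ y)$, $M$ and $(x\ y)^t$. The two resolutions are dual to each other, so $B_v$ is AS-regular.

Suppose a two-dimensional comodule has four distinct one-dimensional subcomodules $Z_1,\dots,Z_4$. Then $Z_3$ and $Z_4$ are the graphs of two colinear isomorphisms $Z_1\to Z_2$. Their ratio is a scalar, the \emph{cross-ratio}, and a linear equivalence preserves it. For each family we construct such a configuration, with cross-ratio $v^2$, by operations that commute with monoidal equivalences. Put $V=\kk x\oplus\kk y$ and $Y=\kk y$.

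For $D_v$, the cubic relation $r$ spans a subcomodule of $V^{\ot3}$. Contracting its first and its last factor gives
\[
W={\rm span}(y^2,\ vxy+yx),\qquad W'={\rm span}(y^2,\ xy+vyx).
\]
The space $W$ is the image of the colinear map $V^*\ot\kk r\to V^{\ot2}$. The double dual of $W'$ is the image of the dual of the colinear map $(V^{\ot2})^*\to V\ot(\kk r)^*$. After replacing $V$ by $V^{**}$, which does not affect the underlying linear algebra, both are subcomodules. So are $W\cap W'=Y^{\ot2}$ and its contraction $Y$. In $(W+W')/Y^{\ot2}$, the images of $V\ot Y$, $Y\ot V$, $W'$ and $W$ have cross-ratio $v^2$.

For $B_v$, the line $\kk w$ is a subcomodule, being the intersection of $R\ot V$ and $V\ot R$. Let $W_j\subseteq V^{\ot j}$ be the subcomodule obtained by contracting its first $6-j$ factors. The space $W_3$ is spanned by $y^3$, by $x^2y+vxyx+yx^2$, and by all three words of degree one in $x$; the last claim holds because $\det(c_{i+j})_{0\leq i,j\leq2}=-2v^2\neq0$. It follows that the kernel of $V^{\ot2}\to(V^{\ot3}/W_3)\ot V^*$ is $Y^{\ot2}$. So $Y$ is a subcomodule, and the filtration of $V^{\ot4}$ by degree in $x$ consists of subcomodules. The piece of degree one of the induced filtration on $W_4$ is the plane spanned by $(1,v,0,v)$ and $(v,0,v,1)$ in $\bigoplus_{t=0}^3Y^{\ot t}\ot(V/Y)\ot Y^{\ot(3-t)}$. The four coordinate projections restrict to this plane with slopes $v,0,\infty,v^{-1}$. Their kernels, suitably ordered, have cross-ratio $v^2$.
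\end{proof}

\subsection{Remaining questions}

Two cases are not settled here. In positive characteristic the period is still an invariant, and Theorem \ref{thm:infinite} holds, but our proof that equal finite periods give equivalent algebras is analytic and does not apply. Also, for finite $n$ we have determined only the members of polynomial growth in the class of $U(\epsilon_n)$. Any other member is cubic regular of period $n$, and its crossing $\phi_m$ has one-dimensional kernel and cokernel. We do not know which further conditions characterize these algebras.

\begin{thebibliography}{99}

\bibitem{Anick} D. J. Anick, \emph{On the homology of associative algebras}, Trans. Amer. Math. Soc. 296 (1986), 641--659.

\bibitem{AS} M. Artin and W. F. Schelter, \emph{Graded algebras of global dimension 3}, Adv. Math. 66 (1987), 171--216.

\bibitem{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol. I, Birkh\"auser, 1990, 33--85.

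\bibitem{Baxter} R. J. Baxter, \emph{Exactly solved models in statistical mechanics}, Academic Press, 1982.

\bibitem{BMV} M. P. Bellon, J.-M. Maillard and C.-M. Viallet, \emph{Quasi integrability of the sixteen-vertex model}, Phys. Lett. B 281 (1992), 315--319.

\bibitem{Bi03} J. Bichon, \emph{The representation category of the quantum group of a non-degenerate bilinear form}, Comm. Algebra 31 (2003), 4831--4851.

\bibitem{Bi14} J. Bichon, \emph{Hopf--Galois objects and cogroupoids}, Rev. Un. Mat. Argentina 55 (2014), 11--69; arXiv:1006.3014.

\bibitem{DT} Y. Doi and M. Takeuchi, \emph{Multiplication alteration by two-cocycles: the quantum version}, Comm. Algebra 22 (1994), 5715--5732.

\bibitem{DV} M. Dubois-Violette, \emph{Multilinear forms and graded algebras}, J. Algebra 317 (2007), 198--225.

\bibitem{Fr} C. Fr\o nsdal, \emph{Quasi-Hopf deformations of quantum groups}, Lett. Math. Phys. 40 (1997), 117--134.

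\bibitem{Gant} F. R. Gantmacher, \emph{The theory of matrices}, Vol. 2, Chelsea, 1959.

\bibitem{HNUVVW} H. Huang, V. C. Nguyen, C. Ure, K. B. Vashaw, P. Veerapen and X. Wang, \emph{Twisting Manin's universal quantum groups and comodule algebras}, Adv. Math. 445 (2024); arXiv:2209.11621.

\bibitem{HNVVW1} H. Huang, V. C. Nguyen, K. B. Vashaw, P. Veerapen and X. Wang, \emph{Quantum-symmetric equivalence is a graded Morita invariant}, arXiv:2405.12201.

\bibitem{HNVVW2} H. Huang, V. C. Nguyen, K. B. Vashaw, P. Veerapen and X. Wang, \emph{Quantum-symmetric equivalence for superpotential algebras}, arXiv:2507.05612.

\bibitem{JKOS} M. Jimbo, H. Konno, S. Odake and J. Shiraishi, \emph{Quasi-Hopf twistors for elliptic quantum groups}, Transform. Groups 4 (1999), 303--327.

\bibitem{KMP} E. Kirkman, I. M. Musson and D. S. Passman, \emph{Noetherian down-up algebras}, Proc. Amer. Math. Soc. 127 (1999), 3161--3167.

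\bibitem{LPWZ} D.-M. Lu, J. H. Palmieri, Q.-S. Wu and J. J. Zhang, \emph{Regular algebras of dimension 4 and their $A_\infty$-Ext-algebras}, Duke Math. J. 137 (2007), 537--584.

\bibitem{Manin} Yu. I. Manin, \emph{Quantum groups and noncommutative geometry}, 2nd ed., Springer, 2018.

\bibitem{Na} S. Nakamura, \emph{$N$-Koszul algebras of finite global dimension for $N\geq3$}, arXiv:2608.20567.

\bibitem{RV} T. Raedschelders and M. Van den Bergh, \emph{The Manin Hopf algebra of a Koszul Artin--Schelter regular algebra is quasi-hereditary}, Adv. Math. 305 (2017), 601--660.

\bibitem{VdB} M. Van den Bergh, \emph{Noncommutative quadrics}, Int. Math. Res. Not. (2011), 3983--4026; arXiv:0807.3753.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
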